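# Dispersion and Covering on Graphs for Every Real Distance

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $\delta$-dispersion and $\delta$-covering, two facility location problems on graphs with unit-length edges in which facilities may lie anywhere on an edge. Their complexity for the parameter treewidth $t$ is known for rational $\delta$. Hardness was known for only one irrational distance each. We determine the complexity for every real $\delta$.

Our main result is an algorithm whose running time is governed by the continued fraction of $\delta$, together with a lower bound that matches its exponent up to an additive constant. This gives a trichotomy for all $\delta$ that satisfy a necessary computability condition. For rational $\delta$ both problems are FPT. For every irrational $\delta$ that is not a Liouville number, such as $\sqrt2$ or $\pi$, they are W[1]-hard, and $n^{t\pm O(1)}$ is the optimal running time under SETH. For Liouville numbers they are neither FPT nor W[1]-hard, assuming that SETH holds for all large input sizes. A Gallai-type identity, which shows that every covering problem is a dispersion problem on the same graph, lets us treat both at once.

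Further, both problems are NP-hard on networks of constant pathwidth with arbitrary edge lengths. Finally, Tamir's 2-approximation from 1991 for the max-min distance of $k$ facilities is optimal unless P = NP. The previous lower bound was $3/2$.

## 1 Introduction

We study two continuous location problems. Let $G$ be an undirected graph in which every edge is an interval of length one. Let $P(G)$ be the set of all points on these intervals, with the shortest path distance $d$. For a real $\delta>0$, a set $S\subseteq P(G)$ is *$\delta$-dispersed* if any two of its points have distance at least $\delta$. It is a *$\delta$-cover* if every point of $P(G)$ has distance at most $\delta$ to $S$.

We write $\delta\text{-disp}(G)$ for the maximum size of a $\delta$-dispersed set and $\delta\text{-cover}(G)$ for the minimum size of a $\delta$-cover. For fixed $\delta$, the problems $\delta$-Dispersion and $\delta$-Covering compare these numbers with a given integer. Our goal is to understand how their complexity depends on the number $\delta$.

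### 1.1 Known and related results

On trees, the two problems are linked by a min-max theorem of Shier [17] and are solvable in polynomial time, even with arbitrary edge lengths [5, 16]. For general networks, Tamir [19] considered the task of placing $k$ points with the largest possible minimum distance. He gave a 2-approximation and showed that a ratio below $3/2$ is NP-hard. Janßen [13] recently studied approximating the number of points for fixed $\delta$.

For unit lengths, $\delta$-Dispersion is polynomial time solvable if $2/\delta$ is an integer, and NP-hard otherwise [8, 9]. For rational $\delta$, the problem $\delta$-Covering is polynomial time solvable if $1/\delta$ is an integer, and NP-hard otherwise [10]. The survey of Grigoriev and Faulkner [7] records a Gallai-type identity between packing and covering for radius one.

Hartmann and Lendl [9] showed that, on a graph with $n$ vertices, the dispersion distance may be rounded to a fraction with numerator at most $2n$. Tamir [18] had proved a similar statement for covering. Combined with an algorithm of Katsikarelis, Lampis and Paschos [14], rounding solves $\delta$-Dispersion in time $n^{t+O(1)}$ for every fixed treewidth $t$.

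The strongest results on treewidth are due to Hartmann and Marx [11]. For every rational $\delta$ they determine the optimal running time $c^t n^{O(1)}$ of both problems under SETH. For each problem they also construct one irrational distance, from the series $\sum_j 2^{-2^j}$, for which the problem is W[1]-hard and has no $f(t)n^{o(t)}$-time algorithm under ETH. This leaves open which irrational distances are hard, and what the right exponent is.

### 1.2 Our contribution

Put $\alpha=1/\delta$ for dispersion and $\alpha=1/(2\delta)$ for covering. Let $\|x\|$ be the distance from $x$ to the nearest integer, and define
$$q_\alpha(n)\;:=\;\min\{\,q\ge 1 \;:\; \|q\alpha\|<\tfrac1{2n}\,\}.$$
This number is the denominator of a continued fraction convergent of $\alpha$.

Our main contribution is that $q_\alpha(n)$ is the base of the optimal running time. Both problems can be solved in time $O(t\,q_\alpha(n))^{t+1}n^{O(1)}$ (see Section 4). For irrational $\delta$, every algorithm needs $q_\alpha(n)^{t-29}$ steps on some graph with $n^{1+\varepsilon}$ vertices, for all large $n$ (see Sections 5 and 6). This lower bound assumes *almost-everywhere SETH*, which asks for hardness at all large input sizes. We obtain the following classification for the parameter treewidth (Theorem 15).

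- If $\delta$ is rational, both problems are FPT, as was known.
- If $\delta$ is irrational and not a Liouville number, both problems are W[1]-hard. Under the ordinary SETH they cannot be solved in time $O(n^{t-29})$ for any $t\ge30$. This includes $e$, $\pi$ and all algebraic irrationals.
- If $\delta$ is a Liouville number, such as $\sum_j 10^{-j!}$, both problems are neither FPT nor W[1]-hard, under almost-everywhere SETH.

The classification assumes that $\lfloor j/\delta\rfloor$ is computable in time polynomial in $j$. For all other $\delta$, the problems are not polynomial time solvable even on paths. We do not optimize the constant 29, and we do not show that the factor $t^{t}$ of the algorithm is needed.

Our second contribution explains why the two problems behave alike (see Section 3). If $\frac1\delta+\frac1{2\delta'}=1$ and $\delta\le3$, then
$$\delta\text{-disp}(G)+\delta'\text{-cover}(G)=|V(G)|.$$
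A similar identity holds whenever $\frac1\delta+\frac1{2\delta'}$ is an integer. Hence every covering problem is a dispersion problem on the same graph.

In addition, we show that with arbitrary edge lengths both problems are NP-hard on networks of constant pathwidth (see Section 7). So the algorithms for trees do not extend to bounded treewidth unless P = NP. Finally, we close the gap left by Tamir: approximating the max-min distance within $2-\varepsilon$ is NP-hard (see Section 8).

Statements marked with $(\star)$ are proved in the appendix.

## 2 Preliminaries

Our graphs are simple and have no isolated vertices. A *network* $(G,\ell)$ is a graph with positive real edge lengths $\ell$. Let $\operatorname{disp}(G,\ell)$ be the maximum number of points of the network with pairwise distance at least $1$. Let $\operatorname{cover}(G,\ell)$ be the minimum number of points such that every point has distance at most $\frac12$ to one of them. A number in place of $\ell$ stands for the constant function. Scaling gives
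$$\delta\text{-disp}(G)=\operatorname{disp}(G,\tfrac1\delta),\qquad \delta\text{-cover}(G)=\operatorname{cover}(G,\tfrac1{2\delta}).$$
In this notation, the rounding theorem of Hartmann and Lendl reads as follows.

**Lemma 1** ([9]). *Let $G$ be connected with at most $n$ vertices, and let $\alpha\ge1/n$. Let $\alpha^\star$ be the largest fraction $b/a\le\alpha$ with $1\le a\le 2n$. Then $\operatorname{disp}(G,\alpha)=\operatorname{disp}(G,\alpha^\star)$.*

We call $\delta$ *accessible* if $\lfloor j/\delta\rfloor$ can be computed in time polynomial in $j$. This is weaker than the efficient comparability used in [11]. A path with $j$ edges has dispersion number $\lfloor j/\delta\rfloor+1$ and covering number $\lceil j/(2\delta)\rceil$. So if $\delta$ is not accessible, neither problem is polynomial time solvable on paths. Constants in the $O$-notation may depend on $\delta$.

The *irrationality exponent* $\mu$ of an irrational $\alpha$ is the supremum of all $m$ such that $\|q\alpha\|<q^{1-m}$ for infinitely many $q$. A *Liouville number* is one with $\mu=\infty$. The numbers $\delta$, $1/\delta$ and $1/(2\delta)$ have the same exponent; see [4] for background. We call $q$ *good* for $\alpha$ if $|\alpha-p/q|<1/q^2$ for some $p$ coprime to $q$.

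**Lemma 2.** *The number $q_\alpha(n)$ is good, is at most $2n$, and is non-decreasing in $n$. If $\alpha$ is irrational, then $q_\alpha(n)\to\infty$, we have $q_\alpha(n)\ge n$ for infinitely many $n$, and*
$$\liminf_{n\to\infty}\frac{\log q_\alpha(n)}{\log n}=\frac1{\mu-1}.$$

*Proof.* Let $q=q_\alpha(n)$ and $|q\alpha-p|<\frac1{2n}$. Dirichlet's theorem gives $q\le2n$. By minimality, $p$ and $q$ are coprime, so $q$ is good. Monotonicity is clear, and so is $q_\alpha(n)\to\infty$ for irrational $\alpha$.

Suppose that $q'=q_\alpha(n+1)>q$, with numerator $p'$. Then $1\le|pq'-p'q|<(q+q')/(2n)$, hence $q'\ge n+1$.

If $\|q\alpha\|\ge q^{1-m}$ for all large $q$, then $q_\alpha(n)^{m-1}>2n$ for all large $n$. If $\|q\alpha\|<q^{1-m}$, then $q_\alpha(\lfloor q^{m-1}/2\rfloor)\le q$. Together these give the limit inferior. ∎

For accessible irrational $\delta$, the values $\lfloor 2nq\alpha\rfloor$ determine $q_\alpha(n)$, its numerator $p$ and the sign of $q\alpha-p$. The value $\lfloor q^2\alpha\rfloor$ determines whether $q$ is good. So all of these can be computed in time polynomial in $n$ and $q$.

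We refer to [6] for parameterized complexity. The *Strong Exponential Time Hypothesis* (SETH) states that for every $\varepsilon>0$ there is a $k$ with the following property. Every algorithm for $k$-SAT needs more than $2^{(1-\varepsilon)V}$ steps on some formula with $V$ variables, for infinitely many $V$. *Almost-everywhere SETH* is the same statement for all sufficiently large $V$.

## 3 Dispersion and Covering

Gallai's identities state that certain packing and covering numbers of a graph add up to its number of vertices. The continuous problems satisfy a whole family of such identities.

**Theorem 3.** *Let $\delta,\delta'>0$ be such that $K=\frac1\delta+\frac1{2\delta'}$ is an integer. Let $G$ have no cycle of length less than $\delta$, which is automatic for $\delta\le3$. Then*
$$\delta\text{-disp}(G)+\delta'\text{-cover}(G)=|V(G)|+(K-1)|E(G)|.$$

To give some intuition, consider the ball of radius $\frac12$ around the facility closest to a vertex $v$. It reaches $v$ through one edge and extends by some amount $y_v$ into all other edges at $v$. Once this information is fixed at every vertex, the edges can be treated independently.

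Formally, a *configuration* gives every vertex $v$ a *depth* $y_v\in[0,\frac12]$ and an incident edge $e_v$. For an edge $e$ at $v$, let $z(v,e)=y_v$ if $e=e_v$, and $z(v,e)=-y_v$ otherwise. For $e=\{u,v\}$, let $z(e)=z(u,e)+z(v,e)$. For any real function $\ell$ on the edges, define
$$F(G,\ell):=\max\sum_{e}\lfloor\ell(e)+z(e)\rfloor,\qquad C(G,\ell):=\min\sum_e\lceil\ell(e)+z(e)\rceil,$$
where both optima range over all configurations. We call the summand of $e$ its *term*.

**Lemma 4** $(\star)$. *If every cycle of the network $(G,\ell)$ has length at least $1$, then $\operatorname{disp}(G,\ell)=F(G,\ell)$.*

**Lemma 5** $(\star)$. *Every network satisfies $\operatorname{cover}(G,\ell)=C(G,\ell)$.*

Adding an integer to the length of one edge adds the same integer to $F$ and to $C$. This is an edge-by-edge form of the translation lemmas in [9, 10]. The two functions are also related by a reflection.

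**Lemma 6.** *For every real function $\ell$ we have $F(G,1-\ell)+C(G,\ell)=|V(G)|$.*

*Proof.* Replace every depth $y_v$ by $\frac12-y_v$ and keep the edges $e_v$. This is an involution on configurations. The new values are $z'(v,e)=-z(v,e)-\frac12+[e=e_v]$. Hence, for $e=\{u,v\}$,
$$\lfloor1-\ell(e)+z'(e)\rfloor=-\lceil\ell(e)+z(e)\rceil+[e=e_u]+[e=e_v].$$
Summed over all edges, the brackets contribute exactly $|V(G)|$. ∎

*Proof of Theorem 3.* Let $\alpha'=1/(2\delta')$. By Lemma 4,
$$\delta\text{-disp}(G)=F(G,K-\alpha')=F(G,1-\alpha')+(K-1)|E(G)|.$$
Now apply Lemmas 6 and 5. ∎

Given $\delta'$, we can always choose $K$ such that $K-\alpha'\ge1$. Also $\|q(K-\alpha')\|=\|q\alpha'\|$ for every integer $q$.

**Corollary 7.** *For every $\delta'>0$ there is a $\delta\le1$ such that $\delta'$-Covering and $\delta$-Dispersion reduce to each other without changing the graph. The two problems have the same function $q_\alpha$, and $\delta$ is accessible if and only if $\delta'$ is.*

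Thus it suffices to prove the results of Sections 4 and 6 for dispersion.

## 4 Compressing the Distance

Rounding replaces $\alpha$ by a fraction below it, and that fraction may have a denominator close to $2n$. This can happen even if $\alpha$ is extremely close to a fraction $p/q$ with tiny $q$, namely when $\alpha<p/q$. We show that the small denominator can be used in either case.

**Theorem 8.** *Let $\delta>0$ be accessible. Given a graph with at most $n$ vertices and a tree decomposition of width $t$, $\delta$-Dispersion and $\delta$-Covering can be solved in time*
$$\big(3(t+3)(q_\alpha(n)+1)\big)^{t+1}\cdot n^{O(1)}.$$

We may assume that $G$ is connected, has at least two edges, and that $n\ge\delta$. In this section every edge has length $\alpha=1/\delta$, and we compute $\operatorname{disp}(G,\alpha)$.

### 4.1 Certificates

Lemma 4 does not apply if $G$ has short cycles. We therefore use a variant of configurations that follows the decomposition.

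For every edge of $G$, attach a new leaf to a node whose bag contains that edge. Duplicate nodes to reduce the degrees to three, repeatedly remove all other leaves, and suppress nodes of degree two. We obtain a tree $T$ whose leaves are the edges of $G$ and whose inner nodes have degree three.

An inner node $x$ splits $E(G)$ into three *branches*. Let $X_x$ be the set of vertices incident to edges of at least two branches. It lies in a bag of the given decomposition, so $|X_x|\le t+1$. A leaf $x$ with edge $e=\{u,v\}$ has the two branches $\{e\}$ and $E(G)\setminus\{e\}$, and we put $X_x=\{u,v\}$. For a tree edge $xx'$, the set $X_x\cap X_{x'}$ consists of the vertices incident to edges on both sides of $xx'$.

A *certificate* consists of

- a depth $y_v\in[0,\frac12]$ for every vertex $v$,
- an integer $k_e\ge0$ for every edge $e$, and
- for every node $x$ and every $v\in X_x$, a *pointer* to one of the branches at $x$.

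The pointer is meant to show where the facility closest to $v$ lies. Let $\phi_{x,A}(v)=y_v$ if $v$ points to branch $A$ at $x$, and $\phi_{x,A}(v)=-y_v$ otherwise. We require the following.

- **(C1)** Let $xx'$ be a tree edge, with edge set $A$ on the side of $x$ and $\bar A$ on the side of $x'$. Every $v\in X_x\cap X_{x'}$ points to $A$ at $x'$ or to $\bar A$ at $x$, but not both.
- **(C2)** For every inner node $x$, every branch $A$ at $x$ and all distinct $u,v\in X_x$, we have $\phi_{x,A}(u)-\phi_{x,A}(v)\le d(u,v)$.
- **(C3)** For every leaf $x$ with edge $e=\{u,v\}$ and $k_e\ge1$, we have $k_e-\phi_{x,\{e\}}(u)-\phi_{x,\{e\}}(v)\le\alpha$.

The *value* of the certificate is $\sum_e k_e$.

**Lemma 9** $(\star)$. *The maximum value of a certificate is $\operatorname{disp}(G,\alpha)$.*

### 4.2 Strict Inequalities

Let $q=q_\alpha(n)$ and $|q\alpha-p|<\frac1{2n}$. Call a certificate *strict* if all inequalities in (C2) and (C3) are strict.

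**Lemma 10.** *If $\alpha\ge p/q$, then $\operatorname{disp}(G,\alpha)$ is the maximum value of a certificate for edge length $p/q$. If $\alpha<p/q$, it is the maximum value of a strict certificate for edge length $p/q$.*

*Proof.* Every fraction $b/a\ne p/q$ with $a\le2n$ satisfies $|b/a-p/q|\ge\frac1{2nq}>|\alpha-p/q|$. If $\alpha\ge p/q$, then Lemma 1 rounds $\alpha$ to $p/q$, and we are done.

Otherwise, Lemma 1 shows that $\operatorname{disp}(G,\alpha')$ is the same for all $\alpha'\in[\alpha,p/q)$. The right-hand sides in (C2) and (C3) are positive multiples of the edge length. So a certificate for $\alpha$ is a strict certificate for $p/q$. Conversely, a strict certificate for $p/q$ is a certificate for some $\alpha'\in[\alpha,p/q)$. ∎

### 4.3 Regions

Put $w_v=qy_v\in[0,q/2]$. In both cases of Lemma 10, every inequality compares an expression $\pm w_u\pm w_v$ with an integer. We treat such inequalities with a symmetric version of the region construction for timed automata by Alur and Dill [1].

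A *deformation* is an increasing bijection $g:\mathbb R\to\mathbb R$ with $g(-a)=-g(a)$ and $g(a+1)=g(a)+1$. Deformations fix all half-integers, and every increasing bijection of $[0,\frac12]$ extends to one. Applying a deformation to all values $w_v$ preserves each of our inequalities, strict or not.

Two vectors in $[0,q/2]^X$ lie in the same *region* if a deformation maps one to the other. The region of $w$ is determined by the integers $\lfloor2w_v\rfloor$ and by the order, including ties, of the numbers $0$, $\frac12$ and $\|w_v\|$ for $v\in X$. Hence, for $|X|\le t+1$, there are at most $((q+1)(t+3))^{t+1}$ regions. Each contains a vector whose entries are multiples of $\frac1{2t+4}$.

*Proof of Theorem 8.* Root $T$ at a leaf. A *state* of a node $x$ consists of a region for $X_x$ and the pointers at $x$. For every state we compute the maximum value of a partial certificate for the subtree of $x$ that has this state.

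Whether (C2) holds at $x$ depends only on the state. At a leaf, so does the largest $k_e$ allowed by (C3). For a child $x'$ of $x$, we first project its table to $X_x\cap X_{x'}$. That is, we take the maximum over all states with the same region on this set and the same sides in (C1). For a state of $x$ that satisfies (C2), we then add the matching entries of the children. At the root we also add its own $k_e$.

Every partial certificate is accounted for in this way. Conversely, fix a vector in the region of a state of $x$. The partial certificate of each child can be deformed so that it agrees with this vector on $X_x\cap X_{x'}$. The subtrees of the children share no other vertices with each other or with $X_x$. So the deformed certificates combine into one.

Each node has at most $(3(q+1)(t+3))^{t+1}$ states, and each state is handled in polynomial time. ∎

## 5 Encoding Satisfiability

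We now show that a single vertex can carry almost $\log_2q$ bits whenever $q$ is good.

**Theorem 11.** *For every $\delta>0$ there is a constant $\gamma\ge1$ such that the following holds for $\alpha=1/\delta$. Suppose we are given a CNF formula $\varphi$ with $N=hB$ variables and $M\ge1$ clauses, and a good number $q\ge\gamma2^BN^2M$ with its numerator $p$. In time $q\,(NM\log q)^{O(1)}$ we can construct a graph $G$ with $O(qNM)$ vertices, a path decomposition of width at most $h+28$, and an integer $k^\star$, such that $\varphi$ is satisfiable if and only if $\delta\text{-disp}(G)\ge k^\star$.*

The proof has three steps. We express a selection problem with difference constraints by the function $F$. We then encode $\varphi$ in this selection problem. Finally, we realize the required lengths by paths.

### 5.1 Option Systems

An *option system* consists of a set $O$ of *options*, an integer $R\ge1$, and the following data.

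- Every option $o$ has an interval $[a_o,b_o]\subseteq[0,R]$ with integer endpoints.
- Some ordered pairs $(o,o')$ of distinct options are *arcs*, each with an integer bound $c(o,o')\in[-R-1,R]$.

A set $U\subseteq O$ is *feasible* if there are reals $x_o\in[a_o,b_o]$, for $o\in U$, such that $x_o-x_{o'}\le c(o,o')$ for every arc within $U$. Let $\operatorname{opt}$ be the maximum size of a feasible set. An arc with bound $-R-1$ can never be satisfied, and we call it a *conflict*.

**Construction:** Let $D=100(R+1)$. We define a graph $\Gamma$ with lengths $\lambda$.

- For every option $o$, introduce vertices $o^+$ and $o^-$, joined by a *blue* edge of length $0.8$.
- For every arc $(o,o')$, join $o^+$ and $o'^-$ by a *red* edge of length $0.2+c(o,o')/D$.
- Attach a new leaf to $o^+$ by a *green* edge of length $0.6+b_o/D$. Attach a new leaf to $o^-$ by a green edge of length $0.6-a_o/D$.

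Let $\eta=1/(3D(|O|+1))$, so that $\eta<0.001$.

**Lemma 12.** *If $\lambda(e)\le\ell(e)\le\lambda(e)+\eta$ for every edge $e$, then $F(\Gamma,\ell)=2|O|+\operatorname{opt}$.*

*Proof.* ($\ge$) Let $U$ be feasible with values $x_o$. For $o\in U$, give $o^+$ the depth $0.1+x_o/D$ and $o^-$ the depth $0.1-x_o/D$, and let both choose their blue edge. The leaves get depth $\frac12$, and all other vertices get depth $0$.

Blue terms are at least $1$ for options in $U$, and $0$ otherwise. Green terms are at least $1$, because $x_o\in[a_o,b_o]$. A red edge within $U$ has $\lambda(e)+z(e)=(c(o,o')-x_o+x_{o'})/D\ge0$. Every other red edge has $\lambda(e)+z(e)\ge0.19-0.11$. So the total is at least $2|O|+|U|$.

($\le$) Increasing the depth of a leaf never lowers a term. Among the optimal configurations in which all leaves have depth $\frac12$, choose one with the fewest vertices of positive depth.

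Consider a non-leaf $v$ with $y_v>0$. *Resetting* $y_v$ to $0$ lowers only the term of $e_v$, and by at most one. By our choice, it lowers the total. Hence resetting lowers the term of $e_v$ and raises no other term.

The green term at $v$ is always at most $1$, and it equals $1$ after resetting. So $e_v$ is not green, and the green term is $1$ already. For the green edge $e$ at $v$, this means
$$y_v\le\ell(e)-\tfrac12<0.12. \tag{1}$$
Thus all non-leaves have depth less than $0.12$. Consequently every red term is at most $0$, and the red terms at $v$ equal $0$ after resetting. So $e_v$ is not red either, and all red terms at $v$ are $0$ already.

Blue terms are at most $1$. Let $U$ be the set of options whose blue term is $1$. Then $F(\Gamma,\ell)\le2|O|+|U|$, and it remains to show that $U$ is feasible.

For $o\in U$ we have $y_{o^+}+y_{o^-}\ge0.2-\eta$. So both depths are positive, and the above applies to both vertices. Put $x_o=D(y_{o^+}-0.1)$. Then $y_{o^-}\ge0.1-x_o/D-\eta$. Inequality (1) and the red terms give
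$$a_o-2D\eta\le x_o\le b_o+D\eta,\qquad x_o-x_{o'}\le c(o,o')+2D\eta$$
for all options and arcs within $U$.

With one more variable for the constant $0$, feasibility of $U$ is a system of difference constraints with integer bounds on at most $|O|+1$ variables. We have satisfied each constraint up to an error of $2D\eta<1/(|O|+1)$. So every cycle of constraints has total bound greater than $-1$, hence at least $0$. A system of difference constraints without a negative cycle is solvable. ∎

### 5.2 From Formulas to Options

As is usual for lower bounds under SETH [15], we split the variables into $h$ blocks of $B$ consecutive variables and check the clauses one after another. The assignment of a block is read as a binary number and is stored in one vertex.

One vertex can only pass on an inequality. The standard remedy is to repeat the construction once for every possible change of a value [15], which would cost another factor of about $2^B$. We compare the sums of the block values instead.

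**Construction:** Let $R=h2^B$, and let variable $i\in\{1,\dots,N\}$ have weight $\omega_i=2^{(i-1)\bmod B}$. There is a *row* $r$ for every clause $r\in\{1,\dots,M\}$, and one more row $r=0$. The options are partitioned into *groups*.

- For every row $r$ and variable $i$, the group $A(r,i)$ has four options $(\beta,f)\in\{0,1\}^2$, with *bit* $\beta$ and *flag* $f$.
- For every row $r$ and variable $i$, the group $\Sigma(r,i)$ has two options, one for each bit $\beta$.
- There are $h+1$ further options $o_0,\dots,o_h$, each forming a group of its own.

Intervals are $[0,R]$ unless stated otherwise. An equation stands for two arcs. If an ordered pair receives several bounds, we keep the smallest.

1. *Bits.* Any two options of the same group conflict. An option of $A(r,i)$ conflicts with the option of $\Sigma(r,i)$ that has the other bit.
2. *Counters.* Let $o\in\Sigma(r,i)$ have bit $\beta$. If $i=1$, its interval is $\{\beta\omega_i\}$. Otherwise require $x_o=x_{o'}+\beta\omega_i$ for every $o'\in\Sigma(r,i-1)$. Do the same for the groups $A(r,i)$, except that the rule for $i=1$ is used at the first variable of every block.
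3. *Flags.* Let $r\ge1$. Consider an option $(\beta,1)\in A(r,i)$ such that setting variable $i$ to $\beta$ does not satisfy clause $r$. If $i=1$, delete it. Otherwise let it conflict with the options of $A(r,i-1)$ that have flag $0$. Also delete the options of $A(r,N)$ that have flag $0$.
4. *Comparisons.* Let $1\le j\le h$ and $r\ge1$. Require $x_o\le x_{o_j}$ for $o\in A(0,jB)$, and $x_{o_j}\le x_o$ for $o\in A(r,jB)$. Require $x_o\le x_{o_0}$ for $o\in\Sigma(r,N)$, and $x_{o_0}\le x_o$ for $o\in\Sigma(0,N)$.

There are $O(NM)$ options and arcs. Let $\nu$ be the number of groups.

**Lemma 13.** *The formula $\varphi$ is satisfiable if and only if $\operatorname{opt}\ge\nu$. Every subdivision of the resulting graph $\Gamma$ has pathwidth at most $h+28$.*

*Proof.* ($\Rightarrow$) Use the bits of a satisfying assignment in every row. In row $r\ge1$, set the flag to $1$ from the first variable that satisfies clause $r$ onwards. In row $0$ use flag $0$. Give the counters the values prescribed by rule 2. Give $o_j$ the value of block $j$, and give $o_0$ the sum of all block values. All constraints hold.

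($\Leftarrow$) A feasible set of size $\nu$ contains exactly one option of every group. So every row $r$ selects an assignment. Let $X^r_1,\dots,X^r_h$ be its block values. By rule 2, the selected option of $A(r,jB)$ has value $X_j^r$, and that of $\Sigma(r,N)$ has value $\sum_jX_j^r$. By rule 4,
$$X^0_j\le X^r_j\ \text{ for all } j,\qquad\text{and}\qquad\sum_jX^r_j\le\sum_jX^0_j.$$
Hence all rows select the same assignment. In row $r\ge1$ the last flag is $1$. By rule 3, the first variable with flag $1$ satisfies clause $r$.

For the pathwidth, put the $h+1$ vertices $o_0^-,o_1^+,\dots,o_h^+$ into every bag. Go through the rows, and through the variables within each row. The bag of $(r,i)$ also contains the at most $24$ vertices of the options of row $r$ for the variables $i-1$ and $i$. Add $o_j^-$ to the bag of $(0,jB)$, and add $o_0^+$ to the bag of $(0,N)$. This covers all blue and red edges with bags of size at most $h+27$.

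Now consider any edge of $\Gamma$ and a bag that contains its non-leaf ends. The path that replaces this edge is covered by a sequence of copies of that bag, each with at most two more vertices. So all bags have size at most $h+29$. ∎

### 5.3 Unit Lengths

Only the fractional parts of the lengths matter for $F$. Hartmann and Lendl [9] use the density of the multiples of $\alpha$ modulo $1$ to prove NP-hardness for irrational distances. We use a quantitative form of this idea on each edge separately.

*Proof of Theorem 11.* Construct $(\Gamma,\lambda)$ from the option system of $\varphi$. We have $1/\eta=O(2^BN^2M)$. So for a suitable $\gamma$ we have $5/q\le\eta$ and $q\alpha\ge1$.

As $m$ runs through $q,\dots,2q-1$, the number $mp/q$ takes every multiple of $1/q$ modulo $1$. Hence for every edge $e$ we can find $m_e$ in this range and an integer $K_e$ with
$$\tfrac2q\;\le\; m_e\tfrac pq-K_e-\lambda(e)\;<\;\tfrac3q.$$
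Since $|m_e\alpha-m_ep/q|<2/q$, the number $\ell(e):=m_e\alpha-K_e$ lies in $[\lambda(e),\lambda(e)+\eta]$.

Let $G$ result from $\Gamma$ by replacing every edge $e$ with a path of $m_e$ edges. Scaled by $\alpha$, the space $P(G)$ is the network on $\Gamma$ with lengths $K_e+\ell(e)\ge1$. By Lemmas 4 and 12,
$$\delta\text{-disp}(G)=\sum_eK_e+2|O|+\operatorname{opt}.$$
Put $k^\star=\sum_eK_e+2|O|+\nu$ and apply Lemma 13. ∎

## 6 Complexity for Irrational Distance

We first match Theorem 8 at every input size, and then derive the classification.

**Theorem 14.** *Assume almost-everywhere SETH. Let $\delta$ be accessible and irrational, let $t\ge30$ and $\varepsilon>0$. Consider any algorithm for $\delta$-Dispersion or $\delta$-Covering. For all sufficiently large $n$, it needs more than $q_\alpha(n)^{t-29}$ steps on some graph with at most $n^{1+\varepsilon}$ vertices, given with a path decomposition of width at most $t$.*

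**Theorem 15.** *Let $\delta>0$ be accessible, and consider $\delta$-Dispersion or $\delta$-Covering parameterized by treewidth.*

1. *If $\delta$ is rational, the problem is FPT.*
2. *If $\delta$ is irrational and not a Liouville number, the problem is W[1]-hard, even for the parameter pathwidth. For fixed treewidth $t$ it can be solved in time $n^{t+O(1)}$. Assuming SETH, it cannot be solved in time $O(n^{t-29})$ on graphs of pathwidth at most $t$, for any $t\ge30$.*
3. *If $\delta$ is a Liouville number, the problem is neither FPT nor W[1]-hard, assuming almost-everywhere SETH.*

Both lower bounds on the running time use the same algorithm for $k$-SAT.

**Construction:** Let $\mathcal A$ be an algorithm for $\delta$-Dispersion on path decompositions of width at most $t$, and put $h=t-28\ge2$. Choose a constant $L\ge2h$ such that all good numbers up to $Q$ can be listed in time $O(Q^{L/2})$. Note that $L$ does not depend on $k$.

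Given a $k$-CNF formula with $V$ variables, let $Q=2^{\lfloor V/L\rfloor}$ and let $q$ be the largest good number up to $Q$. Let $B$ be the largest integer with $\gamma2^BV^2(3V)^k\le q$. If $B<1$, use brute force. Otherwise we have $hB\le V$, and we try all assignments of $V-hB$ variables. Each residual formula has at most $(3V)^k$ distinct clauses. Unless it is trivial, we decide it by Theorem 11 and $\mathcal A$.

The constructed graphs have $qV^{O(1)}$ vertices, and $2^B\ge q/V^{O(1)}$. Suppose that every call of $\mathcal A$ takes at most $q^{h-1}V^{O(1)}$ steps. Then the total time is
$$O(2^{V/2})+2^{V-hB}q^{h-1}V^{O(1)}\;\le\;O(2^{V/2})+\frac{2^V}{q}\,V^{O(1)}. \tag{2}$$

*Proof of Theorem 14.* Suppose that $\mathcal A$ violates the claim for infinitely many $n$. By Lemma 2, there are infinitely many good numbers $q'$ such that $\mathcal A$ takes at most $(q')^{h-1}$ steps on all instances with at most $(q'/2)^{1+\varepsilon}$ vertices.

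For such a $q'$, let $V=L\lceil\log_2q'\rceil$. Then $q'\le q\le Q<2q'$. If $q'$ is large, then $B\ge1$ and the constructed graphs have at most $(q'/2)^{1+\varepsilon}$ vertices. So (2) applies and gives time $2^{(1-1/L)V}V^{O(1)}$. This holds for every $k$ and infinitely many $V$, a contradiction. ∎

*Proof of Theorem 15.* An optimal tree decomposition can be computed in FPT time [3]. If $\delta$ is rational, then $q_\alpha$ is bounded, and Theorem 8 gives (1). The upper bound in (2) follows from $q_\alpha(n)\le2n$.

Let $\delta$ be irrational and not a Liouville number. By Lemma 2, there is a $\kappa>0$ with $q_\alpha(n)\ge n^\kappa$ for all large $n$. Suppose that $\mathcal A$ runs in time $O(n^{t-29})=O(n^{h-1})$. Then the bound (2) applies for all large $V$, with $q\ge q_\alpha(Q/2)\ge(Q/2)^\kappa$. So $k$-SAT can be solved in time $2^{(1-\kappa/L)V}V^{O(1)}$ for every $k$, which contradicts SETH.

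For W[1]-hardness we reduce from Multicolored Clique with $h$ color classes. Pad the classes with isolated vertices to a common size $2^B$. Encode the vertex chosen in each class by $B$ variables. For every non-adjacent pair from different classes, add one clause that forbids choosing both. This gives at most $h^24^B$ clauses. Since $n^\kappa\le q_\alpha(n)\le2n$, we can find a good $q\ge\gamma2^BN^2M$ of polynomial size in polynomial time. Theorem 11 now gives a polynomial-time reduction to pathwidth at most $h+28$.

It remains to prove (3). We have $q_\alpha(n)\ge n$ for infinitely many $n$. So Theorem 14, with $\varepsilon=1$ and large $t$, excludes an FPT algorithm.

Suppose that there is a parameterized reduction from Multicolored Clique. On instances with $h$ classes and $s$ vertices, let it run in time $f(h)s^c$ and produce treewidth at most $g(h)$. Fix $h$. By Lemma 2, there are infinitely many $n$ with $q_\alpha(n)^{g(h)+1}\le n$. For each such $n$, the reduction followed by Theorem 8 solves all instances with $f(h)s^c\le n$ in time $O(n^{c'})$. The exponent $c'$ does not depend on $h$.

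Now consider a $k$-CNF formula with $V$ variables. The Sparsification Lemma [12] turns it, in time $2^{V/4}V^{O(1)}$, into a disjunction of at most $2^{V/4}$ formulas in $k$-CNF on the same variables. Each has at most $c_kV$ clauses, for a constant $c_k$. Split the clauses of such a formula into $h$ parts of nearly equal size. For each part, take the satisfying assignments of its variables as one color class, and join compatible assignments. This is an equivalent instance of Multicolored Clique. It satisfies $f(h)s^c\le C_h2^{\rho V}$, where $\rho=ckc_k/h$ and $C_h$ does not depend on $V$.

Choose $h$ so large that these instances are built in time $O(2^{V/5})$ and that $c'\rho\le\frac15$. For each of the above $n$, take the largest $V$ with $C_h2^{\rho V}\le n$. Then $n=O(2^{\rho V})$, so the formula is decided in time $2^{V/4+V/5}V^{O(1)}$. This holds for every $k$ and infinitely many $V$, which contradicts almost-everywhere SETH. ∎

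## 7 NP-hardness for Arbitrary Edge Lengths

If the edge lengths are given in binary, we do not need paths to realize them. A single block can then hold the entire assignment.

**Theorem 16.** *Computing $\operatorname{disp}(G,\ell)$ and computing $\operatorname{cover}(G,\ell)$ are NP-hard for networks of pathwidth at most $29$ with rational lengths in $[1,2]$.*

*Proof.* Given a 3-CNF formula with $N$ variables, construct $(\Gamma,\lambda)$ as in Section 5, with $h=1$ and $B=N$. The lengths lie in $(0,1)$ and have $O(N)$ bits. By Lemmas 12 and 13, the pathwidth is at most $29$, and $F(\Gamma,\lambda)$ determines whether the formula is satisfiable. By Lemmas 4, 5 and 6,
$$\operatorname{disp}(\Gamma,1+\lambda)=|E(\Gamma)|+F(\Gamma,\lambda),$$
$$\operatorname{cover}(\Gamma,2-\lambda)=|V(\Gamma)|+|E(\Gamma)|-F(\Gamma,\lambda).\qquad ∎$$

## 8 Approximating the Distance

Finally, we fix the number of facilities and maximize their minimum distance. If facilities are restricted to vertices, a factor below $2$ is easily seen to be NP-hard. In the continuous problem, every edge that is added to bring two locations close together also offers new locations. We show that the threshold is nevertheless $2$, even if most facilities may be dropped.

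**Theorem 17.** *For every $\varepsilon>0$ there is an integer $\delta$ such that it is NP-hard to distinguish the following cases, given a connected graph $G$ and an integer $k$:*

- *$P(G)$ contains $k$ points with pairwise distance at least $\delta$;*
- *among any $\lceil\varepsilon k\rceil$ points of $P(G)$, two have distance at most $(\frac12+\varepsilon)\delta$.*

*Hence the 2-approximation of Tamir [19] is optimal unless P = NP.*

**Construction:** Let $H$ be a graph with independence number $\operatorname{ind}(H)$, and let $r\ge1$ be an integer. Call a subset of $V(H)$ *small* if it is empty, a single vertex, or an edge of $H$.

The vertices of $G$ are the vectors $x\in\mathbb Z_{\ge0}^{V(H)}$ with small support and coordinate sum at most $r$. Two distinct vectors are adjacent if they differ by at most one in every coordinate and the union of their supports is small. The graph $G$ is connected and has $O(r^2|V(H)|^2)$ vertices. We write $\mathbf u$ for the unit vector of $u\in V(H)$.

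**Lemma 18.** *The graph $G$ has a $2r$-dispersed set of size $\operatorname{ind}(H)$. Every subset of $P(G)$ with pairwise distances greater than $r+1$ has size at most $(r+1)\operatorname{ind}(H)$.*

*Proof.* Let $u$ and $v$ be distinct and non-adjacent in $H$. No edge of $G$ changes both $x(u)$ and $x(v)$. So $x(u)-x(v)$ changes by at most one along every edge, and $d(r\mathbf u,r\mathbf v)\ge2r$. This proves the first claim.

For the second claim, move every point to a nearest vertex. The pairwise distances are still greater than $r$. For a vertex $x$, choose a *leader* $u$ with the largest coordinate, and call $c=x(u)$ the *level* of $x$. Let $a$ be the other non-zero coordinate of $x$, or $0$ if there is none. Then $a\le c$ and $a\le r-c$. Decreasing both coordinates simultaneously leads from $x$ to $(c-a)\mathbf u$ in $a$ steps.

Let $x'$ have the same level $c$, with leader $v$ and other coordinate $a'$. Suppose that $u$ and $v$ are equal or adjacent. Then $(c-a)\mathbf u$ and $(c-a')\mathbf v$ have distance at most $\max\{c-a,c-a'\}$. Indeed, for adjacent $u,v$ we can decrease one coordinate while increasing the other, and the case $u=v$ is clear. Therefore
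$$d(x,x')\le a+a'+\max\{c-a,c-a'\}=c+\max\{a,a'\}\le r.$$
So within each of the $r+1$ levels, the leaders of our vertices are distinct and form an independent set of $H$. ∎

*Proof of Theorem 17.* We may assume $\varepsilon<1$. Let $r=\lceil1/(2\varepsilon)\rceil$ and $\delta=2r$, so that $r+1\le(\frac12+\varepsilon)\delta$. For every constant $c$, it is NP-hard to distinguish $\operatorname{ind}(H)\ge k$ from $\operatorname{ind}(H)<k/c$ [2]. Take $c=(r+1)/\varepsilon$ and apply Lemma 18. ∎

## References

1. R. Alur and D. L. Dill. A theory of timed automata. *Theor. Comput. Sci.* 126, 1994.
2. S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM* 45, 1998.
3. H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25, 1996.
4. Y. Bugeaud. *Approximation by Algebraic Numbers.* Cambridge University Press, 2004.
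5. R. Chandrasekaran and A. Daughety. Location on tree networks: $p$-centre and $n$-dispersion problems. *Math. Oper. Res.* 6, 1981.
6. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh. *Parameterized Algorithms.* Springer, 2015.
7. A. Grigoriev and K. Faulkner. Combinatorial properties of continuous graphs: A survey of challenges, solutions and open problems. arXiv:2501.14554, 2025.
8. A. Grigoriev, T. A. Hartmann, S. Lendl and G. J. Woeginger. Dispersing obnoxious facilities on a graph. *Algorithmica* 83, 2021.
9. T. A. Hartmann and S. Lendl. Dispersing obnoxious facilities on graphs by rounding distances. *MFCS* 2022. arXiv:2206.11337.
10. T. A. Hartmann, S. Lendl and G. J. Woeginger. Continuous facility location on graphs. *Math. Program.* 192, 2022.
11. T. A. Hartmann and D. Marx. Independence and domination on bounded-treewidth graphs: Integer, rational, and irrational distances. *STACS* 2025. arXiv:2606.04572.
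12. R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63, 2001.
13. T. Janßen. Approximating $\delta$-dispersion. arXiv:2607.19053, 2026.
14. I. Katsikarelis, M. Lampis and V. Th. Paschos. Structurally parameterized $d$-scattered set. *Discrete Appl. Math.* 308, 2022.
15. D. Lokshtanov, D. Marx and S. Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. *ACM Trans. Algorithms* 14, 2018.
16. N. Megiddo and A. Tamir. New results on the complexity of $p$-center problems. *SIAM J. Comput.* 12, 1983.
17. D. R. Shier. A min-max theorem for $p$-center problems on a tree. *Transportation Science* 11, 1977.
18. A. Tamir. On the solution value of the continuous $p$-center location problem on a graph. *Math. Oper. Res.* 12, 1987.
19. A. Tamir. Obnoxious facility location on graphs. *SIAM J. Discrete Math.* 4, 1991.

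## A Dispersion and Covering

Both proofs derive a configuration from a finite point set $S$ that meets every component. Assign every point of $S$ to one edge that contains it, and let $k_e$ be the number of points assigned to $e$.

For a vertex $v$, let $r_v=d(v,S)$, and let $Q_v$ be a shortest path from $v$ to $S$. Let $e_v$ be the first edge of $Q_v$. If $v\in S$, let $e_v$ be the edge to which $v$ is assigned. Put $y_v=\max\{0,\frac12-r_v\}$.

When we consider an edge $e=\{u,v\}$ with $k_e\ge1$, we write $\sigma_u$ for the distance along $e$ from $u$ to the closest point assigned to $e$.

### A.1 Proof of Lemma 4

($\le$) Let $S$ be a maximum set with pairwise distances at least $1$. Consider a walk of positive length that starts and ends in $S$ and never reverses its direction. It is a path between distinct points or it contains a cycle. In both cases its length is at least $1$. We show that $k_e\le\ell(e)+z(e)$ for every edge $e=\{u,v\}$.

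Let $k_e\ge1$. If $e=e_u$ or $y_u=0$, then $\sigma_u\ge r_u\ge\frac12-z(u,e)$. Otherwise, go from the closest assigned point along $e$ to $u$, and then along $Q_u$. This walk does not reverse. It has positive length, because $u$ is not assigned to $e$. Hence $\sigma_u\ge1-r_u=\frac12-z(u,e)$. The same bound holds at $v$, so
$$\ell(e)\ge\sigma_u+\sigma_v+k_e-1\ge k_e-z(e).$$

Let $k_e=0$. If $z(u,e)$ and $z(v,e)$ are both negative, then $Q_u$, $e$ and $Q_v$ form a walk that does not reverse. Its length is $1+\ell(e)+z(e)$, so $\ell(e)+z(e)\ge0$. Otherwise we may assume $z(v,e)=y_v$. Then $z(u,e)\ge-y_u\ge-y_v-\ell(e)$, as required.

($\ge$) The optimal configurations form a compact set, since the floor function is upper semicontinuous. Choose one that minimizes $\sum_vy_v$. We claim that $\ell(e)+z(e)\ge0$ for every edge.

Suppose that this fails for $e=\{u,v\}$, where $z(u,e)\le z(v,e)$. Then $z(u,e)=-y_u<0$. The number $w=-\ell(e)-z(v,e)$ satisfies $-y_u<w<y_u$. Change $y_u$ to $|w|$, and if $w>0$, change $e_u$ to $e$. The term of $e$ rises to $0$. The term of the former edge $e_u$ drops by at most one, and no other term drops. This contradicts our choice.

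On each edge $e=\{u,v\}$, place $\lfloor\ell(e)+z(e)\rfloor$ points with spacing $1$, starting at distance $\frac12-z(u,e)$ from $u$. The last one is at least $\frac12-z(v,e)$ away from $v$ along $e$.

Consider a shortest path between two placed points. If they were placed on the same edge and the path stays within it, its length is at least $1$. Otherwise the path gives a sequence of edges $f_0,\dots,f_m$ with $m\ge1$, where $f_0$ and $f_m$ are the edges on which the points were placed. The path passes from $f_{i-1}$ to $f_i\ne f_{i-1}$ at a vertex $v_i$, and it traverses the inner edges completely. Since $\ell(f_i)\ge-z(f_i)$, its length is at least
$$1-\sum_{i=1}^m\big(z(v_i,f_{i-1})+z(v_i,f_i)\big)\;\ge\;1.\qquad ∎$$

### A.2 Proof of Lemma 5

($\ge$) Let $S$ be a minimum cover. Then $y_v=\frac12-r_v$ for every vertex. We show that $k_e\ge\ell(e)+z(e)$ for every edge $e=\{u,v\}$.

Let $k_e\ge1$. If $e=e_u$, then $\sigma_u\le r_u=\frac12-z(u,e)$. Otherwise, the segment from $u$ to the closest assigned point contains a point at distance $(\sigma_u+r_u)/2$ from $S$. Hence $\sigma_u\le1-r_u=\frac12-z(u,e)$. Consecutive assigned points are at most $1$ apart, so $\ell(e)\le k_e-z(e)$.

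Let $k_e=0$. If $e=e_v$, then $Q_v$ traverses $e$ and $r_v=\ell(e)+r_u$. In particular $e\ne e_u$, and $\ell(e)+z(e)=0$. The case $e=e_u$ is symmetric. Otherwise, $e$ contains a point at distance $(\ell(e)+r_u+r_v)/2$ from $S$. This distance is at most $\frac12$, so $\ell(e)+z(e)\le0$.

($\le$) Take an optimal configuration, and now let $k_e=\lceil\ell(e)+z(e)\rceil$. We have $k_e\ge0$, since $\ell(e)+z(e)>-1$. If $k_e\ge1$, place $k_e$ points on $e=\{u,v\}$ with gaps of at most $1$, such that the first is within $\frac12-z(u,e)$ of $u$ and the last is within $\frac12-z(v,e)$ of $v$. Let $S$ be the set of placed points.

We show $d(v,S)\le\frac12-y_v$ for all vertices, by induction in order of decreasing depth. Let $e=e_v=\{u,v\}$. The claim is clear if $k_e\ge1$. Otherwise $\ell(e)+y_v+z(u,e)\le0$, so $y_u\ge y_v+\ell(e)$. By induction, $d(v,S)\le\ell(e)+\frac12-y_u\le\frac12-y_v$.

Now consider any edge $e=\{u,v\}$. If $k_e=0$, then $\ell(e)\le y_u+y_v$, so $e$ is covered from its ends. If $k_e\ge1$, the segment from $u$ to the first point has length at most $\frac12+y_u\le1-d(u,S)$, so it is covered. The same holds at $v$, and the gaps between placed points are covered as well. ∎

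## B Compressing the Distance

### B.1 Proof of Lemma 9

Let $S$ be a maximum set with pairwise distances at least $1$. Assign every point to one edge that contains it, and let $k_e$ count the points assigned to $e$. For a vertex $v$, fix a closest point $s_v\in S$ and put $y_v=\max\{0,\frac12-d(v,s_v)\}$. At every node, let $v$ point to the branch containing the edge to which $s_v$ is assigned. Then (C1) holds.

For (C2), note that $|y_u-y_v|\le d(u,v)$. This settles all cases except the one where $u$ points to $A$, $v$ does not, and both depths are positive. In that case $s_u\ne s_v$. So $1\le(\frac12-y_u)+d(u,v)+(\frac12-y_v)$, which is (C2).

For (C3), let $s$ be assigned to the edge $e=\{u,v\}$ of leaf $x$. If $u$ points to $\{e\}$ or $y_u=0$, then $d(s,u)\ge d(s_u,u)\ge\frac12-\phi_{x,\{e\}}(u)$. Otherwise $s\ne s_u$, and
$$d(s,u)\ge1-d(s_u,u)=\tfrac12-\phi_{x,\{e\}}(u).$$
The same holds at $v$. The $k_e$ points are pairwise at least $1$ apart, so (C3) follows. Hence there is a certificate of value $|S|$.

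Conversely, consider a certificate. On the edge $e=\{u,v\}$ of leaf $x$, place $k_e$ points with spacing $1$, at least $\frac12-\phi_{x,\{e\}}(u)$ away from $u$ and at least $\frac12-\phi_{x,\{e\}}(v)$ away from $v$. This is possible by (C3). All edges have equal length, so distances within an edge are realized along that edge. In particular, points placed on the same edge have distance at least $1$.

Let $xx'$ be a tree edge with sides $A$ and $\bar A$ as in (C1). For $v\in X_x\cap X_{x'}$, condition (C1) gives $\phi_{x',A}(v)=-\phi_{x,\bar A}(v)$. We claim that every point $s$ placed on an edge of $A$ satisfies
$$d(s,v)\ge\tfrac12-\phi_{x',A}(v)\qquad\text{for all } v\in X_x\cap X_{x'}. \tag{3}$$

We use induction on $|A|$. If $x$ is a leaf, (3) holds by the placement. Otherwise $s$ was placed in a branch $A_1\subsetneq A$ at $x$, which leads to a neighbor $x_1$ of $x$. The vertex $v$ is incident to an edge outside $A_1$. So a shortest path from $s$ to $v$ contains a vertex $u\in X_{x_1}\cap X_x$. By induction and (C2),
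$$d(s,v)\;\ge\;\tfrac12-\phi_{x,A_1}(u)+d(u,v)\;\ge\;\tfrac12-\phi_{x,A_1}(v).$$
At $x$, the vertex $v$ points to at most one of $A_1$ and $\bar A$. Hence $\phi_{x,A_1}(v)\le-\phi_{x,\bar A}(v)=\phi_{x',A}(v)$, which proves (3).

Finally, consider two points placed on different edges. Some tree edge $xx'$ separates these edges, and a shortest path between the points contains a vertex $v\in X_x\cap X_{x'}$. Applying (3) to both sides, their distance is at least $1-\phi_{x',A}(v)-\phi_{x,\bar A}(v)=1$. ∎
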